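# Grid Search Is Optimal for Zero-Sum Games with Few States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three classical quantities are obtained by optimizing over mixtures of $k$ matrix games. They are the minmax value of a three-player game in which one punisher has $k$ actions, the Aumann–Maschler value of a repeated game with $k$ states, and the distance from Blackwell approachability with $k$-dimensional payoffs. For constant $k$, each can be approximated within $\varepsilon$ by solving about $\varepsilon^{-(k-1)}$ linear programs on a grid. Hansen, Hansen, Miltersen and Sørensen (2008) asked whether, for the minmax value of 0-1 games, the dependence on $\varepsilon$ can be made polylogarithmic.

We answer their question negatively and determine the correct dependence for all three quantities. For every fixed $k\ge2$, deciding whether they exceed a threshold is NP-complete, even for win-lose games. In particular, approachability of a point in the plane is coNP-complete. Under the Strong Exponential Time Hypothesis, the exponent $k-1$ of grid search cannot be lowered by any positive constant.

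## 1 Introduction

How hard is a zero-sum game whose payoffs depend on one hidden bit? Once the probability of the bit is fixed, a single linear program solves the game. Several basic solution concepts, however, optimize over this probability. Blackwell's condition for approachability [4] inspects one matrix game per direction in payoff space. The Aumann–Maschler value [1] of a repeated game with incomplete information is a concave envelope over beliefs. The minmax value of a three-player game, which determines the punishments in the folk theorem, optimizes over one punisher's mixed action.

The algorithmic literature gives the same picture for each concept. Let $k$ be the number of coordinates, states or punisher actions, respectively. The problem is NP-hard when $k$ is part of the input [13, 3, 5]. When $k$ is constant, one can discretize the parameter and solve a linear program at each grid point [13, 9, 11].

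Every additional digit of accuracy multiplies the cost of this method by a constant. Hansen, Hansen, Miltersen and Sørensen [11, concluding section] asked whether this is avoidable: can the minmax value of an $n\times k\times n$ game with 0-1 payoffs be approximated within $\varepsilon$ in time $(n\log(1/\varepsilon))^{O(k)}$? They had proved such a bound when the player with $k$ actions is the one being punished. *This paper determines how the running time must depend on $\varepsilon$ when $k$ is constant.*

### 1.1 Our Model and Results

The input consists of $k$ payoff matrices of the same shape. We write $u(p)$ for the value of their mixture with weights $p$. A game is *win-lose* if all its payoffs are $\pm1$.

Our main result (Theorems 3.1 and 3.9) applies to every fixed $k\ge2$, to win-lose games, and to each of the three quantities. It has two parts.

1. Deciding whether the quantity exceeds a threshold is NP-complete. Hence the algorithm sought in [11] does not exist unless P = NP, already for $k=2$.
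2. Under the Strong Exponential Time Hypothesis (SETH), for no $\eta>0$ can the quantity be approximated within $\varepsilon$ in time $\varepsilon^{-(k-1)+\eta}$ times a polynomial in the input length.

Grid search attains the exponent $k-1$ (Proposition 4.1), so the second bound is tight. The case $k=1$ is linear programming.

It follows that, with two equally likely states, it is NP-hard to decide whether the informed player of a repeated game gains anything from her information. The same holds for deciding whether public signaling helps in a Bayesian zero-sum game. For approachability, Mannor and Tsitsiklis [13] proved hardness in unbounded dimension and gave an approximate test in fixed dimension. We show that the exact problem is coNP-complete in the plane.

### 1.2 Our Techniques

We build a game that is favorable to the row player only around designated beliefs, which encode the satisfying assignments of a formula. A related design appears in the hardness proof of Babichenko, Talgam-Cohen, Xu and Zabarnyi [2] for cheap talk. There the designated posteriors are listed explicitly, and the number of states grows with the formula. With two states, we face two obstacles.

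1. A single interval must contain exponentially many candidate beliefs, although the players have polynomially many actions. We store the assignment in the digits of the belief, as Sugishita and Carvalho [20] do with the leader's variable in a bilevel program. The row player reports the digits. She may randomize, so the column player tests her report *conditionally* on each digit.
2. A tight exponent requires the payoff gap to be almost as large as the spacing between candidate beliefs. Losing a constant factor per bit would already be too much. We use a large base and condition on *intervals* of digits. Errors then grow by a factor of at most $7$ per digit, whatever the base, and the total loss is subexponential.

### 1.3 Related Literature

**Complexity of minmax values.** Borgs et al. [5] proved that approximating the minmax value of a three-player game is NP-hard. Hansen et al. [11] strengthened this result, gave an exact algorithm for a punished player with few actions, and proposed discretization for a punisher with few actions. The same quantity determines the payoff of the team-maxmin equilibria of von Stengel and Koller [21].

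**Complexity of signaling and repeated games.** Gilpin and Sandholm [9] approximate the Aumann–Maschler value by discretization. The same value is the optimum of the signaling problem of Dughmi [8], which has a quasi-polynomial approximation scheme [7]. The lower bounds for signaling in [8, 3, 17] all use an unbounded number of states.

**Linear programs with one parameter.** Pardalos and Vavasis [15] and Matsui [14] proved NP-hardness of quadratic programs that become linear once one scalar is fixed. Sugishita and Carvalho [20] proved NP-completeness of bilevel linear programming with one leader variable. Closest to our setting, Boveroux, Carvalho, Lodi and Louveaux [6] proved NP-completeness of optimizing a linear program over a scalar that enters its constraint matrix. So it is known that one real parameter can cause NP-hardness. Our contribution is to obtain hardness in win-lose games with an almost lossless gap. To our knowledge, no earlier work determines the exponent of $1/\varepsilon$ for any of our three problems.

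### 1.4 Paper Organization

Section 2 defines the problems and proves membership in NP. Section 3 contains the reduction, and Subsection 3.2 extends it to approachability. Section 4 gives the matching upper bound and two exactly solvable cases. Section 5 discusses the scope of the results.

## 2 The Model

**Games with $k$ states.** A game is a tuple $G=(A^1,\dots,A^k)$ of rational matrices with rows $I$, columns $J$ and entries in $[-1,1]$. The row player (she) maximizes and the column player (he) minimizes. For $\lambda\in\mathbb R^k$, put
$$A(\lambda)=\sum_{\omega=1}^k\lambda_\omega A^\omega,\qquad u(\lambda)=\max_{x\in\Delta(I)}\ \min_{j\in J}\ x^{\top}A(\lambda)e_j .$$
The function $u$ is positively homogeneous and $1$-Lipschitz in the $\ell_1$ norm. A *belief* is a point of the simplex $\Delta_k$, and $\mu_0$ is the uniform belief.

The number $k$ is a constant unless stated otherwise, and hidden constants may depend on it. We write $L$ for the bit length of the whole input, including the accuracy $\varepsilon\in(0,1)$ when there is one.

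**Minmax values.** Let two punishers independently choose $\omega\in[k]$ and $i\in I$. A third player chooses $j\in J$ and receives $(1-A^\omega(i,j))/2$. His minmax value is $(1-\max u)/2$, where $\max u:=\max_{p\in\Delta_k}u(p)$. Win-lose games correspond exactly to three-player games with 0-1 payoffs.

**Repeated games and signaling.** Nature draws $\omega$ from a prior $\mu$ and reveals it only to the row player. The game $A^\omega$ is then repeated forever with observed actions and long-run average payoffs. Aumann and Maschler [1] proved that the value is
$$\operatorname{cav}u(\mu)=\max\Big\{\sum_r\alpha_r u(p^r):\ \alpha\ge0,\ p^r\in\Delta_k,\ \sum_r\alpha_rp^r=\mu\Big\}.$$
This is also the highest payoff that an informed principal can secure for the row player by sending a public signal before a single play [8].

**Approachability.** Now view the $k$ matrices as the coordinates of a vector payoff $g(x,y)=(x^\top A^\omega y)_{\omega\in[k]}$. A *target* is a nonempty rational polytope $D\subseteq[-1,1]^k$, given by inequalities. It is *approachable* if the column player can force the average payoff to converge to $D$.

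By Blackwell's theorem [4], this holds exactly when every $x\in\Delta(I)$ has a response $y\in\Delta(J)$ with $g(x,y)\in D$. Equivalently, the following quantity is zero:
$$\operatorname{gap}(G,D):=\max_x\min_y\operatorname{dist}_\infty(g(x,y),D)=\max_{\|\lambda\|_1\le1}\big(u(\lambda)-h_D(\lambda)\big).\tag{1}$$
Here $h_D(\lambda)=\max_{\zeta\in D}\lambda\cdot\zeta$. The second expression follows from $\operatorname{dist}_\infty(v,D)=\max_{\|\lambda\|_1\le1}(\lambda\cdot v-h_D(\lambda))$ and the minimax theorem.

**The hypothesis.** We use only the following consequence of SETH [12]: for no $\eta>0$ can satisfiability of an $n$-variable CNF formula $\phi$ be decided in time $2^{(1-\eta)n}\operatorname{poly}(|\phi|)$.

**Example.** Let $k=2$, let $t$ be the probability of the first state, and fix a finite set $P\subset[0,1]$. The row player announces $a\in P$. The column player chooses $b\in P$ and a sign. The expected payoff is $\pm(t-a)$ if $a=b$, and $0$ otherwise. Then
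$$u(t)=-\min_x\max_{b\in P}x_b|t-b|,$$
which vanishes on $P$ and is negative elsewhere. For $P=\{\frac14,\frac34\}$ we get $u(\frac12)=-\frac18$ and $\operatorname{cav}u(\frac12)=0$.

Announcing $\frac14$ and $\frac34$ with equal probability is correct on average at $t=\frac12$. It fails because the column player conditions on the announcement. Our reduction applies this conditioning one digit at a time.

### 2.1 Short Certificates

The next argument combines Shapley–Snow kernels [18] with real algebra, as in [11]. We use Renegar's theorem [16] that existential sentences over the reals with a constant number of variables are decidable in time polynomial in their length and degree.

**Proposition 2.1.** *For fixed $k$, deciding whether $\max u$, $\operatorname{cav}u(\mu)$ or $\operatorname{gap}(G,D)$ exceeds a given rational $v$ is in NP.*

*Proof.* For $\|\lambda\|_1\le1$, add $2$ to every entry of $A(\lambda)$ to obtain a positive matrix $\tilde A(\lambda)$. The linear program
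$$\min\{\mathbf 1^\top w:\ w\ge0,\ w^\top\tilde A(\lambda)\ge\mathbf 1^\top\}$$
has value $1/(u(\lambda)+2)$. An optimal vertex is given on its support by $w^\top=\mathbf 1^\top X^{-1}$, for some nonsingular square submatrix $X$ of $\tilde A(\lambda)$.

For a choice $\kappa$ of rows and columns for $X$, define $w$ by this formula and extend it by zeros. Let $\Psi_\kappa(\lambda,h)$ assert that $\det X\ne0$, that $w$ is feasible, and that $(h+2)\mathbf 1^\top w\le1$. Then $u(\lambda)\ge h$ if and only if $\Psi_\kappa(\lambda,h)$ holds for some $\kappa$.

By Cramer's rule, $\Psi_\kappa$ is a conjunction of polynomial sign conditions of degree $O(|I|)$ in $k+1$ variables. Since $k$ is fixed, their coefficients can be computed in polynomial time by interpolation.

For $\max u$, guess $\kappa$ and test whether some $p\in\Delta_k$ and $h>v$ satisfy $\Psi_\kappa(p,h)$.

For the gap, list the polynomially many vertices $\zeta$ of $D$ and guess $\kappa$. Test whether some $(\lambda,h)$ with $\|\lambda\|_1\le1$ satisfies $\Psi_\kappa(\lambda,h)$ and $h-\lambda\cdot\zeta>v$ for all $\zeta$.

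For $\operatorname{cav}u(\mu)$, Carathéodory's theorem shows that $k+1$ beliefs suffice. Guess $\kappa_r$ for each. Test whether there are $\alpha_r\ge0$, $p^r\in\Delta_k$ and $h_r$ with $\Psi_{\kappa_r}(p^r,h_r)$, $\sum_r\alpha_rp^r=\mu$ and $\sum_r\alpha_rh_r>v$.

Each test has $O(k^2)$ real variables. ∎

## 3 The Hardness of Few States

**Theorem 3.1.** *Fix $k\ge2$. The following hold for each of $\max u$ and $\operatorname{cav}u(\mu_0)$, even in win-lose games.*

1. *Deciding whether the quantity is positive is NP-complete.*
2. *Under SETH, for no $\eta>0$ can it be approximated within $\varepsilon$ in time $\varepsilon^{-(k-1)+\eta}\operatorname{poly}(L)$.*

The proof uses $\log(1/\varepsilon)=O(n)$ for an $n$-variable formula. After duplicating actions so that $|I|=|J|$, it therefore answers the question of [11].

**Corollary 3.2.** *It is NP-complete to decide whether the first player's minmax value in an $n\times2\times n$ game with 0-1 payoffs is below $\frac12$. Unless P = NP, this value cannot be approximated within $\varepsilon$ in time $(n\log(1/\varepsilon))^{O(1)}$.*

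The games we construct also satisfy $u(\mu_0)=0$, which gives a second consequence.

**Corollary 3.3.** *In two-state win-lose games, it is NP-hard to decide whether $\operatorname{cav}u(\mu_0)>u(\mu_0)$. Hence the gain from using or disclosing the state cannot be approximated within any multiplicative factor in polynomial time, unless P = NP.*

*Theorem 3.1 proof overview.* There are two ingredients. The first is a reduction that uses long binary payoffs. It is proved in Subsection 3.1.

**Proposition 3.4.** *Fix $k\ge2$. Given a CNF formula $\phi$ with $n\ge2$ variables, one can compute in polynomial time an integer*
$$B=\frac n{k-1}+O\Big(\frac n{\log n}\Big)$$
*and a $k$-state game with $\operatorname{poly}(n)$ rows, whose payoffs are integer multiples of $2^{-B}$, such that:*

- *(a) $u\ge0$ on $\Delta_k$, and $u(\mu_0)=0$;*
- *(b) if $\phi$ is unsatisfiable, then $u=0$ on $\Delta_k$;*
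- *(c) if $\phi$ is satisfiable, then $u(p^*)\ge2^{-B}$ at some belief $p^*$ whose coordinates are all at least $\frac1{2k}$.*

The second ingredient removes the long payoffs at a polynomial cost. It is proved in Appendix A.

**Proposition 3.5.** *Let $G$ be a $k$-state game whose payoffs are integer multiples of $2^{-B}$. In time polynomial in $B$ and the size of $G$, one can compute a $k$-state win-lose game whose value function on $\Delta_k$ is exactly $u/(4B|I|+10)$.*

We now deduce the theorem. Applying both propositions gives a win-lose game satisfying (a)–(c), with $2^{-B}$ replaced by a known number
$$\gamma=2^{-n/(k-1)-O(n/\log n)}.\tag{2}$$
If $\phi$ is unsatisfiable, both quantities are zero. If it is satisfiable, then $\max u\ge\gamma$. Moreover, $\mu_0=\frac1kp^*+(1-\frac1k)p'$ for the belief $p'_\omega=(1-p^*_\omega)/(k-1)$. Since $u(p')\ge0$, we get $\operatorname{cav}u(\mu_0)\ge\gamma/k$. Together with Proposition 2.1, this proves part 1.

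For part 2, we may assume $\eta<k-1$. An approximation within $\varepsilon=\gamma/(3k)$ decides satisfiability. By (2), the proposed algorithm would do so in time
$$2^{(1-\eta/(k-1))n+o(n)}\operatorname{poly}(|\phi|),$$
contradicting SETH. ∎

### 3.1 Proof of Proposition 3.4: An Almost Lossless Reduction

It is convenient to describe games by inequalities. A function $f(z,p)$ is *bi-affine* if it is affine in each argument when the other is fixed.

**Lemma 3.6.** *Let $\mathcal F$ be a finite family of bi-affine functions on $\mathbb R^V\times\Delta_k$, and let $Z>0$. Define matrices with rows $V\cup\{0\}$ and columns $\mathcal F$ by $A^\omega(v,f)=f(Ze_v,e_\omega)$, where $e_0=0$. Their value function on $\Delta_k$ is*
$$\Phi(p)=\max_{z\ge0,\ \|z\|_1\le Z}\ \min_{f\in\mathcal F}f(z,p).$$

*Proof.* The map $x\mapsto z=Z\sum_vx_ve_v$ sends the mixed strategies onto $\{z\ge0:\|z\|_1\le Z\}$. By bi-affinity, $x^\top A(p)e_f=f(z,p)$. ∎

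#### Step 1: Constructing the Game

**Digits.** Put
$$d=k-1,\qquad\beta=\lceil\log_2n\rceil,\qquad m=\Big\lceil\frac n{d\beta}\Big\rceil,\qquad N=2^\beta,\qquad M=4N.$$
After adding dummy variables, split the variables of $\phi$ into blocks of size $\beta$, indexed by $(\omega,\ell)\in[d]\times[m]$. Identify the assignments to a block with the *digits* $Q=\{0,\dots,N-1\}$.

For a belief $p$ and $\omega\in[d]$, let $t_\omega=2kp_\omega-1$. The $\ell$-th base-$M$ digit of $t_\omega$ is meant to be the assignment to block $(\omega,\ell)$.

**The row player's report.** The nonnegative vector $z$ has two kinds of coordinates for each $\omega\in[d]$. We suppress $\omega$ when it is fixed.

- For $\ell\in[m]$ and $a\in Q$, there is a coordinate $q_\ell(a)$. It is intended to indicate that the $\ell$-th digit is $a$. We write $q_\ell(T)=\sum_{a\in T}q_\ell(a)$.
- For $1\le h<\ell\le m$ and each nonempty interval $T\subseteq Q$, there is a coordinate $w_{\ell,T,h}$. It is intended to be the $h$-th digit times the indicator that the $\ell$-th digit lies in $T$.

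The second kind linearizes products, in the manner of Sherali and Adams [19]. Let $Z$ be the least power of two that is at least $dm+dm^2N^3$.

**The column player's tests.** For each $\omega$, with $t=t_\omega$, define
$$R_{\ell,T}=t\,q_\ell(T)-\sum_{h<\ell}M^{-h}w_{\ell,T,h}-M^{-\ell}\sum_{a\in T}a\,q_\ell(a).$$
There are four kinds of tests.

- *Product tests.* For all $\omega$, $h<\ell$, $T$ and $\theta\in Q$,
$$\big|w_{\ell,T,h}-\theta\,q_\ell(T)\big|\le\sum_{a\in Q}|a-\theta|\,q_h(a).\tag{3}$$
- *Digit tests.* For all $\omega$, $\ell$ and $T$,
$$0\le R_{\ell,T}\le\tfrac14M^{-\ell}q_\ell(T).\tag{4}$$
- *Clause tests.* For each clause, $\sum q_{\omega,\ell}(a)\ge1$. The sum is over the triples $(\omega,\ell,a)$ such that assigning $a$ to block $(\omega,\ell)$ makes a literal of the clause true.
- *Range test.* $t_1\le\frac14$.

Each of (3) and (4) consists of two inequalities. Write every inequality as $f(z,p)\ge0$, where $f$ is the larger side minus the smaller side. This gives a family $\mathcal F$ of polynomially many bi-affine functions. Let $\Phi$ be as in Lemma 3.6.

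**Payoffs.** Let $K_0$ be the least power of two that is at least $4k$, and let $S$ be the least power of two that is at least $8kNZ$. Put
$$\delta=\frac1{K_0(8M)^m},\qquad2^{-B}=\frac\delta S.$$
Since $8M=2^{\beta+5}$, we have $B=(\beta+5)m+O(\log n)=n/d+O(n/\log n)$.

The entries supplied by Lemma 3.6 are integer multiples of $M^{-m}/4$, and hence of $\delta$. Their absolute values are at most $4kNZ$. Add $\delta$ to every entry, divide by $S$, and append a row that is zero in every state. The resulting payoffs lie in $[-1,1]$ and are integer multiples of $2^{-B}$. The value function is
$$u(p)=\frac{\max\{0,\Phi(p)+\delta\}}S.\tag{5}$$
At $\mu_0$ we have $t_1=1$, so the range test gives $\Phi(\mu_0)\le-\frac34<-\delta$. This proves (a).

#### Step 2: Upper-Bounding the Value by Decoding the Belief

We show that a report which nearly passes all tests is concentrated on a single assignment.

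**Lemma 3.7.** *Suppose that $z\ge0$ and $f(z,p)\ge-\delta$ for all $f\in\mathcal F$. Then for each $\omega\in[d]$ there are digits $s_1,\dots,s_m\in Q$ such that*
$$\sum_{\ell=1}^m\sum_{a\ne s_\ell}q_\ell(a)\le4(7M)^m\delta.$$

*Proof.* Define the digits recursively. Put
$$\rho_\ell=M^\ell\Big(t-\sum_{h<\ell}s_hM^{-h}\Big),$$
and let $s_\ell$ be an element of $Q$ nearest to $\rho_\ell$. We make no assumption on the range of $\rho_\ell$. Measure the errors of the report by
$$E_\ell=M^{-\ell}\sum_{a\in Q}|a-s_\ell|\,q_\ell(a),\qquad H_\ell=2\delta+\sum_{h<\ell}E_h.$$

Fix $\ell$ and an interval $T$. For $h<\ell$, the product test with $\theta=s_h$ gives
$$M^{-h}\big|w_{\ell,T,h}-s_hq_\ell(T)\big|\le E_h+M^{-h}\delta.$$
Summing over $h<\ell$ and using $\sum_hM^{-h}\le1$, we obtain
$$\Big|R_{\ell,T}-M^{-\ell}\sum_{a\in T}(\rho_\ell-a)q_\ell(a)\Big|\le H_\ell-\delta.$$
Both inequalities in (4) hold up to $\delta$. Therefore
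$$M^{-\ell}\sum_{a\in T}(a-\rho_\ell)\,q_\ell(a)\le H_\ell,\tag{6}$$
$$M^{-\ell}\sum_{a\in T}\big(\rho_\ell-a-\tfrac14\big)\,q_\ell(a)\le H_\ell.\tag{7}$$

First take $T=\{a\in Q:a>s_\ell\}$. If this set is nonempty, then $\rho_\ell\le s_\ell+\frac12$ by the choice of $s_\ell$. Hence $a-\rho_\ell\ge(a-s_\ell)/2$ on $T$. By (6), these digits contribute at most $2H_\ell$ to $E_\ell$.

Next take $T=\{a\in Q:a<s_\ell\}$. If this set is nonempty, then $\rho_\ell\ge s_\ell-\frac12$. Hence $\rho_\ell-a-\frac14\ge(s_\ell-a)/4$ on $T$. By (7), these digits contribute at most $4H_\ell$.

It follows that $E_\ell\le6H_\ell$ and $H_{\ell+1}\le7H_\ell$. Since $H_1=2\delta$, we get $E_\ell\le12\cdot7^{\ell-1}\delta\le2\cdot7^\ell\delta$. Thus
$$\sum_{a\ne s_\ell}q_\ell(a)\le M^\ell E_\ell\le2(7M)^\ell\delta.$$
Summing this geometric series proves the lemma. ∎

Suppose that $\phi$ is unsatisfiable and that $\Phi(p)\ge-\delta$ for some belief $p$. Apply Lemma 3.7 to a maximizing $z$. The digits $s_{\omega,\ell}$ form an assignment, which falsifies some clause. Every triple in that clause's test has $a\ne s_{\omega,\ell}$, so
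$$1-\delta\le4d(7M)^m\delta.$$
This is impossible, because $1/\delta\ge(4d+4)(8M)^m$. Hence $\Phi<-\delta$ on $\Delta_k$, and (5) gives (b).

#### Step 3: Lower-Bounding the Value by Truthful Reporting

**Lemma 3.8.** *If $\phi$ is satisfiable, then $\Phi(p^*)\ge0$ at some belief $p^*$ whose coordinates are all at least $\frac1{2k}$.*

*Proof.* Let $(s_{\omega,\ell})$ be a satisfying assignment. For $\omega\in[d]$, set
$$t_\omega=\sum_{\ell=1}^ms_{\omega,\ell}M^{-\ell},\qquad p^*_\omega=\frac{1+t_\omega}{2k},$$
and give the remaining probability to state $k$. For $0\le\ell\le m$,
$$0\le\sum_{h>\ell}s_{\omega,h}M^{-h}\le M^{-\ell}\frac{N-1}{M-1}<\tfrac14M^{-\ell}.\tag{8}$$
The case $\ell=0$ shows that the range test holds and that $\frac1{2k}\le p^*_\omega<\frac5{8k}$. Consequently $p^*_k>\frac38>\frac1{2k}$.

Use the truthful report
$$q_\ell(a)=\mathbf 1[a=s_\ell],\qquad w_{\ell,T,h}=s_h\,\mathbf 1[s_\ell\in T].$$
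Its $\ell_1$ norm is at most $Z$. Test (3) reads $\mathbf 1[s_\ell\in T]\,|s_h-\theta|\le|s_h-\theta|$, which holds. Also
$$R_{\ell,T}=\mathbf 1[s_\ell\in T]\sum_{h>\ell}s_hM^{-h},$$
so (4) follows from (8). The clause tests hold because the assignment satisfies $\phi$. ∎

By (5), $u(p^*)\ge\delta/S=2^{-B}$. This proves (c) and completes the proof of Proposition 3.4. ∎

### 3.2 Extension to Approachability

**Theorem 3.9.** *Fix $k\ge2$. The following hold even when every payoff vector lies in $\{-1,1\}^k$ and the target is the origin.*

1. *Deciding approachability is coNP-complete.*
2. *Under SETH, for no $\eta>0$ can the gap be approximated within $\varepsilon$ in time $\varepsilon^{-(k-1)+\eta}\operatorname{poly}(L)$.*

*Proof.* Take the win-lose game from the proof of Theorem 3.1. For each $\omega\in[k]$, add a column whose payoff vector is $e_\omega$ against every row. The new value function is
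$$u^+(\lambda)=\min\Big\{u(\lambda),\ \min_\omega\lambda_\omega\Big\}.$$
Lemma A.1 with $K=1$ removes the zero entries without changing $u^+$. By (1), the gap for the target $\{0\}$ is $\max_{\|\lambda\|_1\le1}u^+(\lambda)$.

If $\lambda$ has a negative coordinate, then $u^+(\lambda)<0$. If $\phi$ is unsatisfiable, then $u=0$ on the nonnegative orthant by homogeneity, so the gap is zero. If $\phi$ is satisfiable, the gap is at least
$$u^+(p^*)\ge\min\{\gamma,\tfrac1{2k}\}\ge\gamma/(2k).$$
Part 1 follows with Proposition 2.1. Part 2 follows from (2), using $\varepsilon=\gamma/(6k)$. ∎

Exchanging the roles of states and rows gives a companion result in unbounded dimension.

**Corollary 3.10.** *When the dimension is part of the input, approachability is coNP-hard even against an opponent with two actions.*

*Proof.* Start from the two-state game of Theorem 3.1. The opponent chooses $\omega\in\{1,2\}$, the approaching player chooses $j\in J$, and the payoff vector is $(A^\omega(i,j))_{i\in I}$. The target $[-1,0]^I$ is approachable exactly when every $p\in\Delta_2$ has a response $y$ with $A(p)y\le0$. By the minimax theorem, this means $\max u\le0$. ∎

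## 4 Tractable Cases

We first verify that grid search matches our lower bounds. We then note two restrictions under which the exact problems become easy.

### 4.1 Moderate Accuracy

The method below is the discretization of [9, 11, 13]. We include the analysis to establish its precise exponent.

**Proposition 4.1.** *For fixed $k$, each of $\max u$, $\operatorname{cav}u(\mu)$ and $\operatorname{gap}(G,D)$ can be approximated within $\varepsilon$ in time $\varepsilon^{-(k-1)}\operatorname{poly}(L)$.*

*Proof.* Let $W=\lceil(2k+1)/\varepsilon\rceil$ and $\Gamma=\Delta_k\cap W^{-1}\mathbb Z^k$, so that $|\Gamma|=O(\varepsilon^{-(k-1)})$. For any belief $p$, the polytope
$$\Big\{\xi:\ \lfloor Wp\rfloor\le\xi\le\lceil Wp\rceil,\ \sum_\omega\xi_\omega=W\Big\}$$
contains $Wp$ and has integral vertices. Hence $p$ is a convex combination of points of $\Gamma$ within $\ell_1$ distance $k/W$.

Compute $u$ on $\Gamma$ by linear programming, and round down to multiples of $1/W$ to obtain $\tilde u$. Then $\max_\Gamma\tilde u$ is within $(k+1)/W$ of $\max u$.

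Next consider the linear program
$$\max\Big\{\sum_{p\in\Gamma}\alpha_p\tilde u(p):\ \alpha\ge0,\ \sum_{p\in\Gamma}\alpha_pp=\mu\Big\}.$$
Its value is at most $\operatorname{cav}u(\mu)$. Splitting each belief of an optimal decomposition into nearby grid points shows that it is at least $\operatorname{cav}u(\mu)-(k+1)/W$. The dual has $k$ variables and $|\Gamma|$ constraints, each of bit length $\operatorname{poly}(L)$. The ellipsoid method [10] solves it with $\operatorname{poly}(L)$ scans of the constraints.

Finally, $u-h_D$ is positively homogeneous and $2$-Lipschitz. By (1), the gap is the larger of zero and the maximum of $u-h_D$ on the unit $\ell_1$ sphere. Evaluating this function on the $2^k$ sign reflections of $\Gamma$ gives error at most $2k/W$. ∎

### 4.2 Few Actions or Alternating Moves

**Proposition 4.2.** *If both $k$ and $\min\{|I|,|J|\}$ are constant, the decision problems of Proposition 2.1 are in P.*

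*Proof.* There are polynomially many square submatrices, so all certificates can be enumerated. ∎

Mannor and Tsitsiklis [13] also study a variant of approachability in which the opponent acts after seeing the approaching player's action. They prove that it is NP-hard in unbounded dimension. In fixed dimension, it behaves differently from the simultaneous game.

**Proposition 4.3.** *For fixed $k$, approachability with alternating moves is decidable in polynomial time.*

*Proof.* We may let the opponent choose a map $J\to I$ simultaneously with the column player. Blackwell's strategy uses only the realized payoffs, so the map need not be observed. In direction $\lambda$, the value of this game is $\min_j\max_iA(\lambda)(i,j)$. By (1), the target is not approachable exactly when
$$\exists\lambda\in\mathbb R^k:\quad\bigwedge_{j\in J}\ \bigvee_{i\in I}\ \bigwedge_{\zeta\text{ a vertex of }D}\ A(\lambda)(i,j)>\lambda\cdot\zeta.$$
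This sentence has polynomial length and $k$ variables, so [16] applies. ∎

## 5 Discussion

**Scope of the lower bounds.** Our NP-hardness results use exponentially small gaps. Proposition 4.1 shows that this is necessary unless P = NP. The small gaps do not come from long numbers in the input, since all payoffs are $\pm1$. The optimality of the exponent $k-1$ is conditional on SETH, whereas the answer to the question of [11] requires only P ≠ NP.

**Further research.** The factor $2^{O(n/\log n)}$ in (2) leaves room for savings of order $\varepsilon^{-o(1)}$ over grid search. We do not know whether such savings are possible. It would also be useful to identify natural classes of games, with many actions for both players, in which the exponent drops below $k-1$.

## A Omitted Proofs in Section 3

### A.1 Replacing Integers by Win-Lose Blocks

The following device is standard.

**Lemma A.1.** *Suppose that $A^1,\dots,A^k$ have integer entries in $[-K,K]$, where $K$ is a positive integer. In time polynomial in $K$ and their size, one can construct a win-lose game whose value function is $u(\lambda)/K$ for every $\lambda\in\mathbb R^k$.*

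*Proof.* Replace each entry $a$ by a $2K\times2K$ circulant $\pm1$ matrix with $K+a$ positive entries in every row and column. Each row and column of this block has average $a/K$. By linearity, each row and column of block $(i,j)$ in the mixture with weights $\lambda$ has average $A(\lambda)(i,j)/K$. Either player therefore guarantees $u(\lambda)/K$ by playing an optimal strategy of $A(\lambda)$ and choosing uniformly within the block. ∎

### A.2 Proof of Proposition 3.5

Write $A^\omega=\sum_{b=0}^B2^{-b}A^\omega_b$, where the entries of $A^\omega_b$ lie in $\{-1,0,1\}$. Put $A_b(p)=\sum_\omega p_\omega A^\omega_b$.

Introduce variables $z_{b,i}\ge0$, for $0\le b\le B$ and $i\in I$, with total sum at most $2$. Let $\mathcal E$ consist of the affine functions
$$\pm\Big(\sum_iz_{0,i}-1\Big)\qquad\text{and}\qquad\pm(2z_{b,i}-z_{b-1,i})\quad(1\le b\le B,\ i\in I).$$
Let $\nu(z)=\max_{\psi\in\mathcal E}\psi(z)\ge0$ and $C=B|I|+2$. For $j\in J$ and $\psi\in\mathcal E$, define the bi-affine function
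$$f_{j,\psi}(z,p)=\sum_{b,i}z_{b,i}\,A_b(p)(i,j)-C\psi(z).$$
We claim that $\max_z\min_{j,\psi}f_{j,\psi}(z,p)=u(p)$ for every belief $p$.

Given $x\in\Delta(I)$, take $z_{b,i}=2^{-b}x_i$. Then every $\psi$ vanishes and $f_{j,\psi}(z,p)=x^\top A(p)e_j$. This proves that the maximum is at least $u(p)$.

Conversely, fix $z$ and write $\nu=\nu(z)$. Normalize $(z_{0,i})_{i\in I}$ to a distribution $x$, choosing $x$ arbitrarily if this vector is zero. Then $\sum_i|z_{0,i}-x_i|\le\nu$. Since $|z_{b,i}-z_{b-1,i}/2|\le\nu/2$, induction on $b$ gives $|z_{b,i}-2^{-b}z_{0,i}|\le\nu$. Hence
$$\sum_{b,i}|z_{b,i}-2^{-b}x_i|\le B|I|\nu+2\nu=C\nu.$$
The entries of $A_b(p)$ lie in $[-1,1]$. Choosing $\psi$ with $\psi(z)=\nu$ therefore gives $f_{j,\psi}(z,p)\le x^\top A(p)e_j$ for every $j$. Minimizing over $j$ proves the claim.

Now apply Lemma 3.6 with $Z=2$. It yields matrices with value function $u$ on $\Delta_k$ and with integer entries of absolute value at most $2+4C=4B|I|+10$. Lemma A.1 with $K=4B|I|+10$ completes the proof. ∎
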